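# Optimal bound on the enlargement of the attenuation length of the ultra-high energy proton by coherence of cosmic background radiation

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is shown that diffraction limits how far coherence of the cosmic microwave background radiation (CMBR) can enlarge the attenuation length of an ultra-high energy proton. The survival probability is bounded, to all orders in the photon density, for every homogeneous gas of independent wave packets with the Planck spectrum. The bound does not involve the shape or size of the packets. It depends on them only through their photon number $N$, with a constant that is optimal for Gaussian packets. For $N\le10^{20}$ the relative enlargement is below $2.2\times10^{-26}$. A factor two requires $N>4.8\times10^{50}$, and any factor is possible if $N$ is unrestricted. Bounds are also derived for nonclassical states and for a saturating $\Delta$ resonance.

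## 1 Introduction

Protons among the ultra-high energy cosmic rays (UHECR) lose energy near $10^{20}$ eV by producing pions on the CMBR [1]. The standard attenuation length $\ell_0$ is computed from the Planck spectrum and the plane wave cross section [2]. Ishikawa and Tobita [3] observed that the spectrum does not fix the coherence of the radiation. They argued that packets with a momentum width of a few $k_BT$ enlarge the attenuation length by a factor between two and ten.

One-particle observables of a stationary beam are known to be insensitive to packet size [4]. This fixes the mean collision rate, but the survival probability involves photon correlations of every order. Mixtures of pulses can reproduce the first order correlation of thermal light without being thermal [5]. Clumped absorbers are also more transparent than uniform ones of the same mean density [6]. Hence Ref. [4] leaves open how large an enlargement is possible.

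We answer this question here. Let $P(L)$ be the probability of no pion production over a distance $L$, and put $\ell(L)=-L/\ln P(L)$. For every gas of independent packets with the Planck spectrum we prove

$$
1\le\frac{\ell(L)}{\ell_0}\le(1+\epsilon)\,\frac{x}{1-e^{-x}},\qquad x=\frac{2N}{N_c}\,\frac{\ell_0}{L}. \tag{1}
$$

The constants $\epsilon<2.2\times10^{-26}$ and $N_c>3.0\times10^{50}$ depend only on the temperature and the cross section.

For the rigid clumps of Ref. [6], the loss of optical depth grows in proportion to $L$. A photon packet diffracts, and we find that the corresponding loss stays bounded as $L\to\infty$. The tools are the argument behind the sharp Strichartz inequality [7] and the entropy method for concentration [8]. To our knowledge, their use in this problem and the resulting bounds are new.

We work in flat space and follow the proton along a straight line up to its first collision. Photons are absorbed independently, as in the standard calculation. This assumption is relaxed in Section 5.

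## 2 Gas of wave packets and its coherence

We set $\hbar=c=k_B=1$ and write

$$
n(\omega)=\frac1{e^{\omega/T}-1},\qquad \int_k=\sum_\lambda\int\frac{d^3k}{(2\pi)^3},
$$

where $\omega=|\mathbf k|$ and $\lambda$ is the helicity.

A packet is a coherent state with amplitude $\alpha_\lambda(\mathbf k)$ and mean photon number $\|\alpha\|^2=\sum_\lambda\int d^3k\,|\alpha_\lambda|^2$. Its translate is $\alpha_X=e^{-i\mathbf k\cdot\mathbf X}\alpha$. No shape is assumed. Free evolution only changes the phase of $\alpha_\lambda(\mathbf k)$, so packets of any age are included.

The packets form a Poisson process of intensity $dM=d\rho(\alpha)\,d^3X$. The measure $\rho$ is arbitrary, except that each packet has a uniformly random overall phase. Packets may overlap and interfere. We also allow an independent chaotic component, with a $2\times2$ occupation matrix $n_0(\mathbf k)\ge0$.

The normally ordered characteristic functional $\chi(f)=\langle e^{ia^\dagger(f)}e^{ia(f)}\rangle$ is multiplicative for independent sources [9]. The Poisson average therefore gives

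$$
\ln\chi(f)=-\langle f,n_0f\rangle-\int dM\,\big[1-\cos\big(2\,\mathrm{Re}\langle f,\alpha_X\rangle\big)\big]. \tag{2}
$$

Packets containing exactly one photon are covered as well. For such a packet $\chi=1-|\langle f,\psi\rangle|^2$, so a Poisson gas of them contributes only to $n_0$.

The integral over $\mathbf X$ makes the one-photon correlation diagonal in momentum. We require it to be the observed one:

$$
n_0(\mathbf k)+(2\pi)^3\int d\rho\;\alpha(\mathbf k)\alpha(\mathbf k)^\dagger=n(\omega)\,\mathbf 1. \tag{3}
$$

This permits broad packets, such as $\alpha\propto\sqrt n$, as well as arbitrarily narrow ones.

We define $N$ as the least constant such that

$$
(2\pi)^3\int d\rho\;\|\alpha\|^2\,|\alpha_\lambda(\mathbf k)|^2\le N\,n(\omega) \tag{4}
$$

for almost all $\mathbf k$ and both helicities. By (3), $N$ is at most the largest mean photon number of a packet. A gas of one-photon packets has $N=0$.

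## 3 Resonance and the optical depth of a wave packet

Let a proton of energy $E$ and fixed helicity move along $\mathbf x=(0,0,t)$. The correction for a velocity below one is examined in Section 6. The proton sees the frequency $\nu=\omega-k_z$, and the squared invariant mass is $s=m_p^2+2E\nu$.

In the proton frame the photons are collinear. The invariant amplitude thus depends only on $\nu$ and $\lambda$, and the two helicities lead to orthogonal final states. The amplitude for pion production at time $t$ is

$$
(B\alpha)_\lambda(t)=\int\frac{d^3k}{(2\pi)^{3/2}}\sqrt{\frac\nu\omega}\;m_\lambda(\nu)\,e^{-i\nu t}\,\alpha_\lambda(\mathbf k),\qquad |m_\lambda|^2=\sigma_\lambda(\nu). \tag{5}
$$

Here $\nu/\omega=1-\cos\vartheta$ is the usual flux factor. With several channels, $m_\lambda$ is a vector. We assume only that $\sigma_\lambda$ is continuous and bounded by some $\sigma_*$. For the $\Delta$ resonance alone,

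$$
m_\lambda=\frac{\kappa\sqrt{\sigma^0_\lambda}}{\kappa-i(\nu-\nu_\Delta)},\qquad \nu_\Delta=\frac{M_\Delta^2-m_p^2}{2E},\qquad \kappa=\frac{M_\Delta\Gamma}{2E}. \tag{6}
$$

**One packet.** We use the variables $(\nu,\mathbf k_\perp)$, in which

$$
k_z=\frac{k_\perp^2-\nu^2}{2\nu},\qquad \omega=\frac{k_\perp^2+\nu^2}{2\nu},\qquad d^3k=\frac\omega\nu\,d\nu\,d^2k_\perp .
$$

Put $\phi_{\lambda\nu}(\mathbf k_\perp)=\sqrt{\omega/\nu}\,\alpha_\lambda$. Plancherel's theorem in $t$ gives the optical depth of one packet along the whole line:

$$
\|B\alpha_X\|^2=\sum_\lambda\int d\nu\,\sigma_\lambda(\nu)\,|U_{\lambda\nu}(\mathbf X)|^2,\qquad
U_{\lambda\nu}=\int\frac{d^2k_\perp}{2\pi}\,e^{-i\mathbf k\cdot\mathbf X}\phi_{\lambda\nu}. \tag{7}
$$

Different values of $s$ do not interfere in (7), because they belong to orthogonal final states. Equation (7) of Ref. [3] instead integrates the Breit–Wigner amplitude over the packet before squaring it. The suppression obtained in that way is absent here.

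**A pair of photons.** Fix $\nu_1,\nu_2$ and the helicities, and let $F(\mathbf k_{1\perp},\mathbf k_{2\perp})$ be any two-photon amplitude. Introduce

$$
\mathbf K_\perp=\mathbf k_{1\perp}+\mathbf k_{2\perp},\qquad
\mathbf p=\frac{\nu_2\mathbf k_{1\perp}-\nu_1\mathbf k_{2\perp}}{\nu_1+\nu_2},\qquad
\mu=\frac{\nu_1\nu_2}{\nu_1+\nu_2}.
$$

The Jacobian is one, and

$$
k_{1z}+k_{2z}=e+\frac{K_\perp^2}{2(\nu_1+\nu_2)}-\frac{\nu_1+\nu_2}2,\qquad e=\frac{p^2}{2\mu},\qquad d^2p=\mu\,de\,d\varphi .
$$

Let $\Pi$ be the orthogonal projection that averages over the angle $\varphi$ of $\mathbf p$. Then

$$
U_F(\mathbf X)\equiv\int\frac{d^2k_{1\perp}d^2k_{2\perp}}{(2\pi)^2}\,e^{-i(\mathbf k_1+\mathbf k_2)\cdot\mathbf X}F
=\frac{\mu}{2\pi}\int d^2K_\perp\,de\;e^{-i(\mathbf k_1+\mathbf k_2)\cdot\mathbf X}\,\Pi F .
$$

Plancherel's theorem in $\mathbf X$ now gives

$$
\int d^3X\,|U_F|^2=2\pi\mu^2\int d^2K_\perp\,de\,|\Pi F|^2=\mu\,\|\Pi F\|^2. \tag{8}
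$$

For $\nu_1=\nu_2$ this is the projection identity of Hundertmark and Zharnitsky, which yields the sharp Strichartz constant found by Foschi [7]. It expresses that a narrower packet is more intense but stays in focus over a shorter distance. The same compensation is known in two-photon excitation of thick samples [10].

Define $A_X$ by $\langle\alpha,A_X\alpha\rangle=\|B\alpha_X\|^2$. Equations (7) and (8), together with $\mu\le\sqrt{\nu_1\nu_2}/2$, give

$$
\int d^3X\,A_X\otimes A_X=\sigma_1\sigma_2\,\mu\,\Pi\;\le\;\tfrac14\big(\nu_1\sigma_1^2+\nu_2\sigma_2^2\big). \tag{9}
$$

Let $B_I$ be $B$ restricted to a time interval $I$ of length $L$. The optical depth of a packet on this path is $q=\|B_I\alpha_X\|^2\le\|B\alpha_X\|^2$. Taking the expectation of (9) in $\alpha\otimes\alpha$ and using (4), we obtain, for every $L$,

$$
\int dM\,q^2\le\frac{2N}{N_c},\qquad
\frac1{N_c}\equiv\frac14\int_k n\,\nu\,\sigma_\lambda^2\;\le\;\frac{\pi^2}{60}\,\sigma_*^2T^4 . \tag{10}
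$$

## 4 Survival probability and attenuation length of UHECR

For independent absorption, the survival probability is the zero-count probability of photodetection theory [11]:

$$
P=\big\langle:\!e^{-\hat\tau}\!:\big\rangle,\qquad \hat\tau=a^\dagger B_I^\dagger B_I\,a . \tag{11}
$$

In the gas (2) this is $P=\mathbb E\exp(-\|B_I\alpha_{\rm tot}\|^2)$, where $\alpha_{\rm tot}$ is the total random amplitude.

By (3), the covariance of $B_I\alpha_{\rm tot}$ is

$$
S=B_I\,n\,B_I^\dagger=S_0+\int dM\,|b\rangle\langle b|,\qquad S_0=B_In_0B_I^\dagger,\quad b=B_I\alpha_X .
$$

It is the restriction to $I$ of a convolution operator with spectral density

$$
S_\lambda(\nu)=\sigma_\lambda\int\frac{d^2k_\perp}{(2\pi)^2}\,n=-\sigma_\lambda\,\frac{\nu T}{2\pi}\ln\big(1-e^{-\nu/2T}\big).
$$

Its trace is the standard optical depth [2]:

$$
\tau=\operatorname{tr}S=\frac L{\ell_0},\qquad \frac1{\ell_0}=\sum_\lambda\int_0^\infty\frac{d\nu}{2\pi}\,S_\lambda(\nu).
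$$

Since $\ln y\,\ln(1-y)\le\ln^22$ for $0<y<1$, its norm satisfies

$$
\|S\|\le\epsilon\equiv\sup_{\lambda,\nu}S_\lambda(\nu)\le\frac{\ln^22}{\pi}\,\sigma_*T^2 . \tag{12}
$$

If the packets did not interfere, the exponent would take the form found for clumpy media [6],

$$
\Lambda=\operatorname{tr}S_0+\int dM\,(1-e^{-q}).
$$

We first show that interference, to all orders, changes this exponent by a relative amount of at most $\epsilon$.

**Interference between packets.** Project $B_I\alpha_{\rm tot}$ on a finite dimensional subspace. The estimates below are independent of the dimension, so the projection can be removed at the end by monotone convergence.

Let $\xi$ be a complex Gaussian vector with density proportional to $e^{-\|\xi\|^2}$. Then $e^{-\|b\|^2}=\mathbb E_\xi\,e^{2i\mathrm{Re}\langle\xi,b\rangle}$, and (2) gives

$$
P=\mathbb E_\xi\,e^{-\Phi},\qquad
\Phi(\xi)=\langle\xi,S_0\xi\rangle+\int dM\,(1-\cos\theta_b),\qquad \theta_b=2\,\mathrm{Re}\langle\xi,b\rangle .
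$$

We have $\mathbb E_\xi\Phi=\Lambda$, so Jensen's inequality gives $-\ln P\le\Lambda$.

For the converse, differentiate along a unit vector $h$:

$$
\partial_h\Phi=2\,\mathrm{Re}\langle h,S_0\xi\rangle+\int dM\,\sin\theta_b\;2\,\mathrm{Re}\langle h,b\rangle .
$$

The Cauchy–Schwarz inequality gives

$$
|\partial_h\Phi|^2\le\Big[\langle\xi,S_0\xi\rangle+\tfrac12\!\int\! dM\sin^2\theta_b\Big]\Big[4\langle h,S_0h\rangle+8\!\int\! dM\,\big(\mathrm{Re}\langle h,b\rangle\big)^2\Big].
$$

The first bracket is at most $\Phi$, because $\frac12\sin^2\theta\le1-\cos\theta$. The second equals $4\langle h,Sh\rangle$ after averaging over the packet phase. Hence $|\nabla\Phi|^2\le4\epsilon\Phi$.

For this Gaussian measure, Gross's logarithmic Sobolev inequality [8] states that

$$
\mathbb E f^2\ln f^2-\mathbb Ef^2\,\ln\mathbb Ef^2\le\mathbb E|\nabla f|^2 .
$$

Take $f=e^{-\beta\Phi/2}$ and put $G(\beta)=-\ln\mathbb E_\xi e^{-\beta\Phi}$. The inequality becomes $G-\beta G'\le\epsilon\beta^2G'$. Therefore $(1+\epsilon\beta)G/\beta$ is nondecreasing. It tends to $\Lambda$ as $\beta\to0$, and $G(1)=-\ln P$. Thus

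$$
\frac{\Lambda}{1+\epsilon}\le-\ln P\le\Lambda . \tag{13}
$$

**The bound on the attenuation length.** The function $H(q)=(1-e^{-q})/q=\int_0^1e^{-yq}dy$ is convex and decreasing. Consider the probability distribution of $q$ with weight $q\,dM/\tau$, together with the mass $\operatorname{tr}S_0/\tau$ at $q=0$. The mean of $H$ is $\Lambda/\tau$. By (10), the mean of $q$ is at most $x=2N/(N_c\tau)$. Jensen's inequality gives

$$
\tau H(x)\le\Lambda\le\tau. \tag{14}
$$

Equations (13) and (14) prove (1). Since $H(x)\ge1-x/2$, we also have

$$
0\le\tau-\Lambda\le N/N_c\qquad\text{for every }L. \tag{15}
$$

At large distance no assumption on $N$ is needed. The contribution of each packet type to $(\tau-\Lambda)/L$ is at most its share of $1/\ell_0$. By (9) it is also $O(1/L)$. Dominated convergence then gives, for every gas obeying (3),

$$
\limsup_{L\to\infty}\ \ell(L)/\ell_0\le1+\epsilon . \tag{16}
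$$

**Optimality.** We now show that the constant in (15) cannot be improved for any $N$ or any cross section. Take $n_0=0$ and divide the $\nu$ axis into intervals $J$ of length $\Delta\nu$. For each helicity, each $J$ and each $\boldsymbol\theta\in\mathbb R^2$, define

$$
\psi_\nu(\mathbf k_\perp)=1_J(\nu)\left[\frac{n\,\omega}{(2\pi)^3\nu}\,\frac{z_R\nu}{\pi}\right]^{1/2}\exp\left[-\frac{z_R|\mathbf k_\perp-\nu\boldsymbol\theta|^2}{2\nu}\right].
$$

For large Rayleigh range $z_R$ these are Gaussian beams. Use the packets $\phi=\sqrt N\,\psi/\|\psi\|$ with density $\|\psi\|^2d^2\theta/N$. Summing over $J$ and integrating over $\boldsymbol\theta$ shows that (3) holds exactly. Every packet has mean photon number $N$.

The product of two of the Gaussian factors is invariant under $\Pi$, because

$$
\sum_{i=1,2}\frac{|\mathbf k_{i\perp}-\nu_i\boldsymbol\theta|^2}{\nu_i}
=\frac{|\mathbf K_\perp-(\nu_1+\nu_2)\boldsymbol\theta|^2}{\nu_1+\nu_2}+\frac{p^2}{\mu}.
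$$

Let $I$ increase to the whole line, and then let $z_R\to\infty$. At fixed $\nu$ the prefactor is bounded and continuous, so it may be evaluated at $\mathbf k_\perp=\nu\boldsymbol\theta$. This gives

$$
\|\psi_\nu\|^2\to W(\nu)=\frac{n\,\omega\,\nu}{(2\pi)^3},\qquad \|\Pi(\psi_{\nu_1}\otimes\psi_{\nu_2})\|^2\to W(\nu_1)W(\nu_2).
$$

By (7), $\sup_Xq=O(1/z_R)$ for each packet type with $J$ away from zero. Hence $q-1+e^{-q}$ is asymptotic to $q^2/2$. Equation (9) and Fatou's lemma give

$$
\liminf_{z_R\to\infty}(\tau-\Lambda)\ge\frac N2\sum_{\lambda,\,J\not\ni0}\int d^2\theta\;
\frac{\int_J\int_J d\nu_1d\nu_2\,\sigma_1\sigma_2\,\mu\,W_1W_2}{\int_Jd\nu\,W}.
$$

Finally let $\Delta\nu\to0$, so that $\mu\to\nu/2$. Since $\nu^2d^2\theta=d^2k_\perp$, the lower limit of the right side is at least $\frac N4\int_kn\nu\sigma_\lambda^2$. Together with (15), this proves

$$
\sup\,(\tau-\Lambda)=N/N_c , \tag{17}
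$$

where the supremum is over all paths and all gases obeying (3) and (4). The extremal gases have an isotropic spectrum, although their packet shapes are adapted to the proton direction.

Some restriction on $N$ is necessary at finite distance. In any gas with $n_0=0$, multiply each amplitude by $\sqrt j$ and divide the density by $j$. The spectrum and the packet shapes are unchanged. However, $\Lambda=\int dM\,(1-e^{-jq})/j\to0$ as $j\to\infty$ by dominated convergence. So $\ell(L)$ can be made as large as desired.

**Numerical values.** The helicity cross sections for photoproduction stay below $\sigma_*=1$ mb, and $T=2.725$ K corresponds to $11.90\ \mathrm{cm^{-1}}$. At every proton energy, (10) and (12) give

$$
\epsilon<2.17\times10^{-26},\qquad N_c>3.03\times10^{50}.
$$

For $N\le10^{20}$ and $L\ge\ell_0$, Eq. (1) gives $\ell/\ell_0-1<2.2\times10^{-26}$.

Suppose instead that $P$ falls to $1/e$ only at $L=2\ell_0$. Then (1) requires $x>1.59$, that is, $N>4.8\times10^{50}$. For $L=10\ell_0$ it requires $x>9.99$, that is, $N>1.5\times10^{52}$.

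The derivation also applies with $\sigma$ replaced by $K_p\sigma$, where $K_p\le1$ is the inelasticity. Then $\ell_0$ is the energy loss length at fixed proton energy, which is the quantity studied in Ref. [3].

## 5 Quantum states and saturation of the resonance

**Nonclassical states.** Equation (9) holds for entangled pairs, so we can go beyond the gas (2). Take a homogeneous state whose one-photon correlation is $n$. Let $G^{(2)}$ be its normally ordered two-photon correlation, and let $\mathcal X$ exchange the two photons. Put $C=G^{(2)}-(1+\mathcal X)\,n\otimes n$.

Assume that $C$ is bounded above by the integral over all translates of a positive symmetric two-photon operator $C_0$ satisfying

$$
(2\pi)^3\sum_{\lambda'}\int d^3k'\,\langle\mathbf k\lambda,\mathbf k'\lambda'|C_0|\mathbf k\lambda,\mathbf k'\lambda'\rangle\le N\,n(\omega).
$$

Here $N$ bounds the number of photons correlated with a given one beyond thermal bunching. For the gas this condition reduces to (4). Nothing is assumed about higher correlations.

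We count collisions with photons of $\omega\le\Omega$, and define $\tau$ accordingly. By (7), the operator $A=B_I^\dagger B_I$ then has norm at most $\epsilon'=\sigma_*\Omega^2/4\pi$. For $\Omega=100\,T$ we have $\epsilon'<1.2\times10^{-22}$.

In the eigenmodes of $A$, we have $\hat\tau=\sum_iA_i\hat n_i$, and the operator in (11) is $\prod_i(1-A_i)^{\hat n_i}$. It lies between $e^{-\hat\tau/(1-\epsilon')}$ and $e^{-\hat\tau}$. Equation (9) gives

$$
\operatorname{Var}\hat\tau=\operatorname{tr}(AnAn)+\operatorname{tr}(A^2n)+\operatorname{Tr}[(A\otimes A)C]\le(\epsilon+\epsilon')\tau+2N/N_c .
$$

For the lower bound on $P$ we use Jensen's inequality. For the upper bound we use $e^{-y}\le e^{-\tau}(1+\tau-y)+\frac12(y-\tau)^2$, valid for $y\ge0$. The result is

$$
e^{-\tau/(1-\epsilon')}\le P\le e^{-\tau}+\tfrac12(\epsilon+\epsilon')\,\tau+N/N_c . \tag{18}
$$

**Saturation.** Bright packets may drive the resonance nonlinearly, so that absorption is no longer independent. We return to the gas (2) and treat the resonance (6) as a damped level in the rotating wave approximation.

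Let $\mathcal E(t)$ be (5) with $m_\lambda=1$, evaluated on $\alpha_{\rm tot}$. Put $g_\lambda=\sqrt{\kappa\sigma_\lambda^0/2}\;e^{i\nu_\Delta t}\mathcal E_\lambda$. The proton amplitude $c_0$ and the two $\Delta$ amplitudes $c$ obey

$$
\dot c_0=-ig^\dagger c,\qquad \dot c=-\kappa c-igc_0,\qquad c_0(0)=1,\quad c(0)=0 .
$$

The probability of no decay is $P_\Delta=\mathbb E\,Q(L)$, where $Q=|c_0|^2+|c|^2$.

Define $w=|c|^2/Q$ and $u=c\,\bar c_0/Q$. Then $-\ln Q(L)=2\kappa\int_0^Lw\,dt$ and $w=|u|^2+w^2$. Direct differentiation gives

$$
\dot u+\kappa u+ig=r,\qquad r=2\kappa wu+iwg+\frac{i\,c\,c^\dagger g}{Q},\qquad |r|\le2\kappa w^{3/2}+2w|g| .
$$

The linear response is $y(t)=-i\int_{-\infty}^te^{-\kappa(t-t')}g(t')\,dt'$, and it satisfies $2\kappa|y|^2=|B\alpha_{\rm tot}|^2$. The difference from it is

$$
u-y=-y(0)e^{-\kappa t}+\int_0^te^{-\kappa(t-t')}r(t')\,dt' .
$$

Put $Y(t)=\kappa\int_t^Le^{-\kappa(t'-t)}y(t')\,dt'$. Using $|u|^2\ge|y|^2+2\,\mathrm{Re}\,y^\dagger(u-y)$ and exchanging the order of integration, we find

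$$
\int_0^Lw\ge\int_0^L|y|^2-\frac2\kappa|Y(0)||y(0)|+\int_0^L\Big(w^2-4|Y|w^{3/2}-4|Y||g/\kappa|\,w\Big).
$$

Assign half of $w^2$ to each negative term and minimize over $w$. The last integrand is then at least $-216|Y|^4-8|Y|^2|g/\kappa|^2$. Thus $-\ln Q(L)\ge\|B_I\alpha_{\rm tot}\|^2-R$, where $I=[0,L]$ and

$$
R=4|Y(0)||y(0)|+2\kappa\int_0^L\big(216|Y|^4+8|Y|^2|g/\kappa|^2\big)\,dt .
$$

Since $Q\le1$ and $\min(1,e^{-x})$ is 1-Lipschitz, it follows that $P_\Delta\le P+\mathbb ER$.

To estimate $\mathbb ER$, put $n_\gamma=\int_kn$ and $\eta=\sigma_*n_\gamma/\kappa$. Then $\mathbb E|g/\kappa|^2\le\eta/2$. The fourth moment of (2) gives

$$
\mathbb E|g/\kappa|^4\le\frac{\eta^2}2+C_4(t),\qquad C_4(t)=\frac{\sigma_*^2}{4\kappa^2}\int dM\,|\mathcal E_{\alpha_X}(t)|^4 .
$$

For one packet, Plancherel's theorem and Cauchy–Schwarz at fixed $\nu_1+\nu_2$ give

$$
\int dt\,|\mathcal E_{\alpha_X}|^4\le\frac1{2\pi}\sum_{\lambda_1,\lambda_2}\int d\nu_1d\nu_2\,(\nu_1+\nu_2)\,|U_{\lambda_1\nu_1}|^2|U_{\lambda_2\nu_2}|^2 .
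$$

We integrate over $\mathbf X$ with (8), and use $(\nu_1+\nu_2)\mu=\nu_1\nu_2\le(\nu_1^2+\nu_2^2)/2$ and (4). This yields

$$
\int dt\,C_4\le\frac{\sigma_*^2}{4\kappa^2}\,\frac N{2\pi}\int_kn\,\nu^2=\frac{4\zeta(5)}{\pi^3}\,\frac{N\sigma_*^2T^5}{\kappa^2}.
$$

Both $|y|$ and $|Y|$ are bounded by convolutions of $|g/\kappa|$ with probability densities. By Jensen's inequality, the boundary term in $R$ has mean at most $2\eta$. The integral term has mean at most $448\,\kappa\,(\eta^2L/2+\int C_4\,dt)$. Therefore

$$
P_\Delta\le P+\eta\,\big(2+224\,\sigma_*n_\gamma L\big)+60\,N\sigma_*^2T^5/\kappa . \tag{19}
$$

This holds at any field strength. The constants have not been optimized.

For $E=10^{20}$ eV, $M_\Delta=1232$ MeV and $\Gamma=120$ MeV, we have $\kappa\simeq37\ \mathrm{cm^{-1}}$. For $L\le100$ Mpc, Eq. (19) becomes

$$
P_\Delta\le P+4\times10^{-22}+4\times10^{-49}N .
$$

## 6 Lorentz invariance and the proton velocity

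As noted in Ref. [3], a small momentum width in the CMBR frame gives a large spread $\Delta s=2E\,\Delta\nu$. By (7), this spread only averages the invariant cross section over $s$. By (3), the sum of these averages over all packets is the Planck average.

Over cosmological distances a real proton lags behind a light signal by many wavelengths. We therefore check that (9) is stable when $v<1$. Put $V=(1,0,0,v)$ and $\nu=V\cdot k$ in (5), with $V^2=\gamma^{-2}$.

Apply Plancherel's theorem in $(\mathbf X,t_1,t_2)$. Then apply Cauchy–Schwarz on the circle where $K=k_1+k_2$ and $\nu_1$ are fixed. This gives $\int d^3X\,A_X\otimes A_X\le\sigma_1\sigma_2\,\mu_v$, with

$$
\mu_v=\frac{\nu_1\nu_2}{2\pi}\int\frac{d^3k_1'}{\omega_1'}\frac{d^3k_2'}{\omega_2'}\,\delta^4(k_1'+k_2'-K)\,\delta(\nu_1'-\nu_1)
=\frac{\nu_1\nu_2}{\sqrt{(\nu_1+\nu_2)^2-K^2/\gamma^2}} .
$$

The integral is evaluated in the rest frame of $K$. There the total phase space is $2\pi$, and $\nu_1'$ is uniform on an interval of length $\sqrt{(V\cdot K)^2-V^2K^2}$.

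Above the pion threshold $\gamma\nu_i\ge144$ MeV, while $K^2\le4\omega_1\omega_2$. For $\omega_i\le100\,T$ we obtain $\mu_v/\mu-1<2\times10^{-20}$. The correction to (9) is negligible, uniformly in $L$.

## 7 Summary

We have bounded the enlargement of the attenuation length for every homogeneous gas of independent packets with the Planck spectrum. The bound (1) holds to all orders in the photon density and does not contain the coherence length. The loss of optical depth caused by grouping photons into packets is at most $N/N_c$, and Gaussian packets approach this value. Equations (18) and (19) give bounds for nonclassical states and for a saturating resonance. Magnetic deflection, cosmic expansion and the cascade after the first collision have not been treated.

The one-photon packets of Ref. [3] cannot produce the proposed factor of two to ten. Within (1), such a factor is possible only if single coherent packets contain more than $10^{50}$ photons.

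## References

[1] K. Greisen, Phys. Rev. Lett. **16** (1966) 748; G. T. Zatsepin and V. A. Kuz'min, JETP Lett. **4** (1966) 78.

[2] F. W. Stecker, Phys. Rev. Lett. **21** (1968) 1016; V. S. Berezinsky and S. I. Grigor'eva, Astron. Astrophys. **199** (1988) 1.

[3] K. Ishikawa and Y. Tobita, arXiv:0801.3124.

[4] L. Stodolsky, Phys. Rev. D **58** (1998) 036006; K. Kiers, S. Nussinov and N. Weiss, Phys. Rev. D **53** (1996) 537.

[5] A. Chenu, A. M. Brańczyk, G. D. Scholes and J. E. Sipe, Phys. Rev. Lett. **114** (2015) 213601; A. Chenu, A. M. Brańczyk and J. E. Sipe, arXiv:1412.0017.

[6] A. Natta and N. Panagia, Astrophys. J. **287** (1984) 228; A. B. Kostinski, J. Opt. Soc. Am. A **18** (2001) 1929.

[7] D. Foschi, J. Eur. Math. Soc. **9** (2007) 739; D. Hundertmark and V. Zharnitsky, Int. Math. Res. Not. (2006) 34080.

[8] L. Gross, Amer. J. Math. **97** (1975) 1061. The differential inequality for $G$ follows Herbst's argument; for its self-bounding form see A. Maurer, Random Struct. Algorithms **29** (2006) 121.

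[9] R. J. Glauber, Phys. Rev. **131** (1963) 2766.

[10] C. Xu and W. W. Webb, J. Opt. Soc. Am. B **13** (1996) 481.

[11] P. L. Kelley and W. H. Kleiner, Phys. Rev. **136** (1964) A316.
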